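\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Minimality of the Calabi-Eckmann structures]
{Energy minimality of the Calabi-Eckmann complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on a product of two round spheres of odd dimensions at
least five and of arbitrary radii, the compatible almost complex
structures of least energy are exactly the orthogonal Calabi-Eckmann
structures. The result extends to any number of spheres and to an
additional K\"ahler factor. If three-dimensional factors are allowed,
we show that these structures are still weakly stable.

\vspace{0.1cm} \noindent 2020 {\it Mathematics Subject
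Classification}. Primary 53C43, Secondary 58E20, 53C15, 53C28

\vspace{0.1cm} \noindent {\it Key words: twistor spaces, almost
complex structures, energy minimizers, Calabi-Eckmann manifolds}
\end{abstract}

\maketitle

\section{Introduction}

An almost complex structure $J$ compatible with the metric of a
Riemannian manifold $(M,g)$ is a section of the twistor bundle
$\mathcal Z\to M$. The total space $\mathcal Z$ is itself a Riemannian
manifold, so one can compare such structures by their volume, as did
E.~Calabi and H.~Gluck \cite{CG}, or by their energy, as did
C.~M.~Wood \cite{W1,W2}. If $M$ is compact, the energy of $J$ is, up to
an additive constant and a positive factor,
$$
\E(J)=\int_M|\nabla\omega|^2,
$$
where $\omega$ is the fundamental $2$-form of $J$. Its critical points
are called harmonic sections. The functional $\E$ vanishes exactly at
the K\"ahler structures. For a metric that admits none, the basic
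problem is to find the least value of $\E$ and the structures which
attain it.

Many harmonic sections are known, but few of the non-K\"ahler ones have
been shown to be minimizers. The main result in this direction is due to
G.~Bor, L.~Hern\'andez-Lamoneda and M.~Salvai \cite{BLS}. They have
used a Bochner type formula whose curvature term does not depend on $J$
when $g$ is conformally flat (or half conformally flat, in dimension
four). In particular, they have proved that the Cayley structure of
$S^6$ and the standard complex structure of the Hopf manifold
$S^{2k+1}\times S^1$ minimize the energy.

The classical simply connected non-K\"ahler complex manifolds are those
of Calabi and Eckmann \cite{CE}. Let $I_1$ and $I_2$ be orthogonal
complex structures on $\R^{p_1+1}$ and $\R^{p_2+1}$, where
$p_1,p_2\geq 3$ are odd. Let $\xi_j(x)=I_jx/r_j$ be the corresponding
Hopf vector field on the sphere $S^{p_j}(r_j)$ of radius $r_j$. By an
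orthogonal Calabi-Eckmann structure on the Riemannian product
$S^{p_1}(r_1)\times S^{p_2}(r_2)$ we mean a complex structure given by
$$
J\xi_1=\pm\xi_2,\qquad JX=I_jX\ \mbox{ for }\
X\in TS^{p_j}(r_j),\ X\perp\xi_j .
$$
Wood \cite{W2} has shown that the Calabi-Eckmann structures are
harmonic sections, and A.~Andrada and A.~Tolcachier \cite{AT} have
extended this to products of Sasakian manifolds. However, the product
metric is not conformally flat, so the theorem of \cite{BLS} does not
apply to it. To the best of our knowledge, it has not been decided for
any pair $p_1,p_2\geq 3$ whether these critical points are minima.

Our purpose is to solve this problem for all $p_1,p_2\geq 5$.

\begin{theorem}\label{CE}
Let $M=S^{p_1}(r_1)\times S^{p_2}(r_2)$, where $p_1,p_2\geq 5$ are odd.
Every compatible almost complex structure $J$ on $M$ satisfies
$$
\E(J)\geq 2\Big(\frac{p_1-1}{r_1^2}+\frac{p_2-1}{r_2^2}\Big)\Vol(M).
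$$
Equality holds if and only if $J$ is an orthogonal Calabi-Eckmann
structure.
\end{theorem}

No assumption is made here on the integrability, the homotopy class or
the orientation of $J$. Theorem~\ref{CE} is a special case of the next
result. The structures of Calabi-Eckmann type appearing in it are
defined in Section~\ref{CEtype}.

\begin{theorem}\label{main}
Let $M=S^{p_1}(r_1)\times\dots\times S^{p_l}(r_l)\times N$, where all
$p_j\geq 5$ are odd and $N$ is a closed connected Riemannian manifold,
possibly a point. Every compatible almost complex structure $J$ on $M$
satisfies
$$
\E(J)\geq 2\sum_{j=1}^l\frac{p_j-1}{r_j^2}\,\Vol(M).
$$
Equality holds if and only if $J$ is of Calabi-Eckmann type.
\end{theorem}

The bound is attained, for example, if $l$ is even and $N$ is K\"ahler,
or if $l$ is odd and $N$ is the product of a circle and a K\"ahler
manifold. For $l=1$ and $N=S^1$ we recover the result of \cite{BLS} on
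the Hopf manifolds of dimension at least six. Note that minimality does
not pass to Riemannian products in general. The product of the Cayley
structure with the K\"ahler structure of a flat $2$-torus is not a
minimizer (Remark~2).

Our method does not give absolute minimality when one of the spheres
is three-dimensional. In particular, we leave this question open for
$S^3\times S^3$. The following weaker statement holds in all dimensions.

\begin{theorem}\label{stable}
Let $M$ be as in Theorem~\ref{main}, but with arbitrary odd
$p_j\geq 3$. Every structure of Calabi-Eckmann type on $M$ is a harmonic
section at which the second variation of $\E$ is non-negative. It is
also a harmonic map from $M$ into $\mathcal Z$.
\end{theorem}

To prove Theorem~\ref{main} we restrict $J$ to the spherical slices of
$M$. This gives complex structures on the vector bundles
$TS^p\oplus\R^q$, and we find the least energy of such a structure for
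every $q$ (Proposition~\ref{sphere}). The case $q=1$ follows from
\cite{BLS}; see also \cite{GM}. As in \cite{BLS}, we compare the energy
density with a quadratic form in $\nabla\omega$ whose integral is
known. For $q>1$, the curvature term of the Bochner formula depends on
the K\"ahler angles of $TS^p$ with respect to $J$. We cancel this
dependence by adding a multiple of the Bochner formula for the
tangential part of $\omega$ (Lemma~\ref{integral}). The main step is
then a sharp pointwise estimate, valid for all values of the K\"ahler
angles (Lemma~\ref{key}). Its equality case forces these angles to
vanish, and this leads to the Hopf vector fields.

\section{Preliminaries}

\subsection{The energy}

Let $E$ be a Euclidean vector bundle with a metric connection $\nabla$
over a closed Riemannian manifold. We denote the metrics by
$\langle\cdot,\cdot\rangle$ and use them to identify vectors with
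$1$-forms. Our conventions for $2$-forms are
$$
(u\wedge v)(X,Y)=\langle u,X\rangle\langle v,Y\rangle
-\langle u,Y\rangle\langle v,X\rangle,\qquad
|\beta|^2=\frac12\sum_{A,B}\beta(e_A,e_B)^2,
$$
where $\{e_A\}$ is an orthonormal basis of a fibre. All complex
structures on $E$ will be orthogonal. For such a structure $J$ we set
$\omega(X,Y)=\langle JX,Y\rangle$ and
$$
\E(J)=\int|\nabla\omega|^2,\qquad
|\nabla\omega|^2=\sum_i|\nabla_{e_i}\omega|^2,
$$
where $\{e_i\}$ is an orthonormal basis of a tangent space of the base.
Since $\nabla_XJ$ anti-commutes with $J$, the form $\nabla_X\omega$ is
of type $(2,0)+(0,2)$.

The infinitesimal variations of $J$ are the skew-symmetric
endomorphisms of $E$ anti-commuting with $J$. Hence $J$ is a critical
point of $\E$ if and only if it commutes with $\nabla^{\ast}\nabla J$
(cf.\ \cite{W2}).

\subsection{Standard structures over a sphere}\label{standard}

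Let $S$ be the unit sphere in $\R^{p+1}$, where $p\geq 3$ is odd, and let
$$
E=TS\oplus\R^q,\qquad q \mbox{ odd}.
$$
We endow $E$ with the direct sum of the Levi-Civita connection and the
trivial one. Let $n_1,\dots,n_q$ be a constant orthonormal frame of
$\R^q$.

Take an orthogonal complex structure $I$ on $\R^{p+1}$. Set
$\xi(x)=Ix$ and $H=\xi^{\perp}\subset TS$. For $X,Y\in TS$, let
$\varphi X$ be the tangential part of $IX$ and put
$\Phi(X,Y)=\langle IX,Y\rangle$. The Gauss formula gives
$$
\nabla_X\xi=\varphi X,\qquad \nabla_X\Phi=-X\wedge\xi .
$$

We call a complex structure $J$ on $E$ {\it standard} if, for some $I$,
we have $J=I$ on $H$ and the restriction of $J$ to $\R\xi\oplus\R^q$ has
a constant matrix in the frame $\xi,n_1,\dots,n_q$. In this case
$\nu=J\xi$ is a constant vector of $\R^q$ and
$\omega=\Phi+\xi\wedge\nu+\omega_W$, where $\omega_W$ is a constant form
on $W=\nu^{\perp}\subset\R^q$. Therefore
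\begin{equation}\label{nabla}
\nabla_X\omega=-X\wedge\xi+\varphi X\wedge\nu,\qquad
|\nabla\omega|^2=2(p-1),
\end{equation}
\begin{equation}\label{laplace}
\nabla^{\ast}\nabla\omega=2\Phi+(p-1)\,\xi\wedge\nu .
\end{equation}
By (\ref{laplace}), every standard structure is a critical point of $\E$.

\subsection{Structures of Calabi-Eckmann type}\label{CEtype}

Let $M=S_1\times\dots\times S_l\times N$, where $S_j=S^{p_j}(r_j)$, each
$p_j\geq 3$ is odd, and $N$ is closed and connected. Choose orthogonal
complex structures $I_j$ on $\R^{p_j+1}$ and set $\xi_j(x)=I_jx/r_j$,
$H_j=\xi_j^{\perp}\subset TS_j$. Then
$$
TM=H_1\oplus\dots\oplus H_l\oplus K,\qquad
K=\R\xi_1\oplus\dots\oplus\R\xi_l\oplus TN .
$$
The fields $\xi_j$ identify $K$ with the pull-back of the bundle
$\R^l\oplus TN\to N$. Suppose that the latter bundle has a parallel
complex structure $J_0$. The almost complex structure on $M$ which
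equals $I_j$ on $H_j$ and $J_0$ on $K$ is said to be {\it of
Calabi-Eckmann type}. If $l=2$ and $N$ is a point, these are exactly the
structures of Theorem~\ref{CE}.

By a slice of $M$ we mean a submanifold $S_j\times\{y\}$, where $y$ lies
in the product $M_j$ of the remaining factors. As a bundle with
connection, the restriction of $TM$ to a slice is the direct sum of
$TS_j$ and a trivial bundle. For an arbitrary compatible almost complex
structure $J$ on $M$, let $J_{j,y}$ be its restriction to this bundle.
By the Fubini theorem,
\begin{equation}\label{fubini}
\E(J)=\sum_{j=1}^l\int_{M_j}\E(J_{j,y})\,dy+\int_M|\nabla^N\omega|^2,
\end{equation}
where $\nabla^N$ is the covariant derivative in the directions tangent
to $N$. If $J$ is of Calabi-Eckmann type, then $\nabla^N\omega=0$ and
each $J_{j,y}$ is standard, after rescaling the slice to radius one.

\section{Complex structures on the stabilized tangent bundle of a sphere}

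In this section $S$ and $E$ are as in Section~\ref{standard}, and $J$ is
an arbitrary complex structure on $E$. Denote by $\omega_T$ the
restriction of $\omega$ to $TS$. Since $TS$ is a parallel subbundle,
$\nabla_X\omega_T$ is the restriction of $\nabla_X\omega$.

Let $e_1,\dots,e_p$ be an orthonormal basis of $T_xS$. Write
$D(X,u,v)=(\nabla_X\omega)(u,v)$ and define a quadratic form on $E_x$ by
$$
\theta(v)=\Big(\sum_iD(e_i,e_i,v)\Big)^2
-\sum_{i,j}D(e_i,e_j,v)D(e_j,e_i,v).
$$
Let $Q$ be the trace of $\theta$ on $E_x$ and $Q_T$ its trace on $T_xS$.

\begin{lemma}\label{integral}
For every complex structure on $E$,
$$
\int_S\Big(Q+\frac{1}{p-2}\,Q_T\Big)=p(p-1)\Vol(S).
$$
\end{lemma}

\noindent{\bf Proof}. Set $\sigma=\sum_{i,j}\omega(e_i,e_j)^2$. For a
$1$-form $u$ and a $2$-form $\beta$ on the unit sphere, the Ricci
identity gives, with summation over $i$,
$$
\nabla_i\nabla_ju_i-\nabla_j\nabla_iu_i=(p-1)u_j,\qquad
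\nabla_i\nabla_j\beta_{im}-\nabla_j\nabla_i\beta_{im}=(p-2)\beta_{jm}.
$$
Take $\beta=\omega_T$, contract the second identity with $\beta_{jm}$
and integrate by parts. We get
$$
\int_SQ_T=(p-2)\int_S\sigma .
$$
Now treat the first identity in the same way for the $1$-forms
$u_{\alpha}=\omega(\cdot,n_{\alpha})|_{TS}$. The sections $n_{\alpha}$
are parallel, and $\sum_{\alpha}|u_{\alpha}|^2=p-\sigma$ because
$|Je_i|=1$. Hence
$$
\int_S(Q-Q_T)=\sum_{\alpha}\int_S\theta(n_{\alpha})
=(p-1)\int_S(p-\sigma).
$$
Thus $\int_SQ=\int_S[p(p-1)-\sigma]$, and the lemma follows. \qed

\smallskip

The next lemma is a form of the Gallot-Meyer inequality \cite{GaM}. We
include the proof since we need its equality case.

\begin{lemma}\label{GM}
If $p\geq 5$, then $Q_T\leq(p-2)|\nabla\omega_T|^2$. If equality holds
at $x\in S$, there is $\lambda\in T_xS$ such that
$\nabla_X\omega_T=X\wedge\lambda$ for every $X\in T_xS$.
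\end{lemma}

\noindent{\bf Proof}. Write $D(e_i,e_j,e_m)=w'_{ijm}+w''_{ijm}$, where
$$
w'_{ijm}=\delta_{ij}\lambda_m-\delta_{im}\lambda_j,\qquad
(p-1)\lambda_m=\sum_iD(e_i,e_i,e_m).
$$
All traces of $w''$ vanish. Therefore, with
$|w''|^2=\frac12\sum(w''_{ijm})^2$,
$$
|\nabla\omega_T|^2=(p-1)|\lambda|^2+|w''|^2,
$$
$$
Q_T=(p-1)(p-2)|\lambda|^2-\sum w''_{ijm}w''_{jim}
\leq(p-1)(p-2)|\lambda|^2+2|w''|^2 .
$$
Since $p-2>2$, the inequality holds, and equality implies $w''=0$. \qed

\smallskip

The following estimate is purely algebraic. Its proof is postponed to
Section~\ref{proofkey}.

\begin{lemma}\label{key}
If $p\geq 5$, then
$$
Q+|\nabla\omega_T|^2\leq\frac p2\,|\nabla\omega|^2 .
$$
Suppose that equality holds at a point $x$ where $\nabla\omega\neq 0$.
Then $T_xS$ contains a $J$-invariant hyperplane $H$. Moreover, if $K$ is
the orthogonal complement of $H$ in $E_x$ and $\xi$ spans $K\cap T_xS$,
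then
\begin{equation}\label{eqcase}
\nabla_{\xi}\omega=0,\qquad \nabla_X\omega\in H\wedge K\ \mbox{ for all }
X\in T_xS .
\end{equation}
\end{lemma}

\begin{prop}\label{sphere}
Let $p\geq 5$ be odd. Every complex structure $J$ on $E=TS\oplus\R^q$
satisfies
$$
\E(J)\geq 2(p-1)\Vol(S).
$$
Equality holds if and only if $J$ is standard.
\end{prop}

\noindent{\bf Proof}. By Lemmas~\ref{GM} and \ref{key},
$$
Q+\frac{1}{p-2}\,Q_T\leq Q+|\nabla\omega_T|^2
\leq\frac p2\,|\nabla\omega|^2 .
$$
Integrating and using Lemma~\ref{integral} we obtain the lower bound. By
(\ref{nabla}), the standard structures attain it.

Conversely, suppose that $J$ attains the bound. Then equality holds in
Lemmas~\ref{GM} and \ref{key} at every point. For $X\in TS$, let $J_TX$
be the tangential part of $JX$. The operator $J_T$ is skew-symmetric, has
operator norm at most one, and is singular because $p$ is odd. Hence the
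function $\sigma=\sum_i|J_Te_i|^2$ is at most $p-1$, with equality
exactly where $TS$ contains a $J$-invariant hyperplane.

The open set $U=\{\nabla\omega\neq 0\}$ is non-empty, and $\sigma=p-1$ on
$U$ by Lemma~\ref{key}. Outside $U$ we have $d\sigma=0$, since
$\sigma=2|\omega_T|^2$. So $d\sigma=0$ everywhere and
$\sigma\equiv p-1$. Thus $\ker J_T$ is a line bundle. As $S$ is simply
connected, it is spanned by a unit vector field $\xi$. The bundles
$H=\xi^{\perp}\subset TS$ and $K=\R\xi\oplus\R^q$ are $J$-invariant, and
(\ref{eqcase}) holds at every point.

By Lemma~\ref{GM}, $\nabla_X\omega_T=X\wedge\lambda$. The first identity
in (\ref{eqcase}) gives $\lambda=-h\xi$ for a smooth function $h$.
Differentiating the identity $\omega_T(\xi,\cdot)=0$ we get
$$
\langle J_T\nabla_X\xi,Y\rangle=-(\nabla_X\omega_T)(\xi,Y)
=-h\langle X,Y\rangle,\qquad X\in TS,\ Y\in H .
$$
Since $\nabla_X\xi\in H$, it follows that $\nabla_X\xi=hJ_TX$. Thus $\xi$
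is a Killing field of unit length on $S$, so $\xi(x)=Ix$ for an
orthogonal complex structure $I$ on $\R^{p+1}$. For $X\in H$ we now have
$IX=\nabla_X\xi=hJX$, whence $h\equiv 1$ or $h\equiv-1$. Replacing $\xi$
by $-\xi$ if necessary, we obtain $J=I$ on $H$.

Finally, let $u,v$ belong to the frame $\xi,n_1,\dots,n_q$ of $K$. Their
covariant derivatives lie in $H$, and $\omega(H,K)=0$. Also
$(\nabla_X\omega)(u,v)=0$ by (\ref{eqcase}). Hence $\omega(u,v)$ is
constant, and $J$ is standard. \qed

\section{The Calabi-Eckmann structures as minimizers}

\noindent{\bf Proof of Theorems~\ref{CE} and \ref{main}}. It is enough to
prove Theorem~\ref{main}. After rescaling, Proposition~\ref{sphere} gives
$$
\E(J_{j,y})\geq\frac{2(p_j-1)}{r_j^2}\Vol(S_j)
$$
for every slice. The lower bound follows from (\ref{fubini}). The
structures of Calabi-Eckmann type attain it, since they are standard on
all slices and parallel along $N$.

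Suppose now that $J$ attains the bound. By continuity,
$\nabla^N\omega=0$ and every $J_{j,y}$ has least energy. So $J_{j,y}$ is
standard with respect to a complex structure $I_j(y)$ on $\R^{p_j+1}$.
At every point of $M$ we thus have unit vectors $\xi_j\in TS_j$ and
$J$-invariant hyperplanes $H_j=\xi_j^{\perp}\subset TS_j$. The space
$$
K=(H_1\oplus\dots\oplus H_l)^{\perp}
=\R\xi_1\oplus\dots\oplus\R\xi_l\oplus TN
$$
is also $J$-invariant, so it contains the vectors $J\xi_i$. Then
(\ref{nabla}) shows that
\begin{equation}\label{HK}
\nabla_X\omega\in H_i\wedge K\quad\mbox{for }X\in TS_i .
\end{equation}

In particular, $\nabla_X\omega$ vanishes on $TS_j\times TS_j$ whenever
$X$ is tangent to $M_j$. Since $M_j$ is connected, the $2$-form induced
by $\omega$ on $S_j\times\{y\}$ does not depend on $y$. This form is
$\langle I_j(y)\cdot,\cdot\rangle$, and it determines $I_j(y)$ because any
two vectors of $\R^{p_j+1}$ lie in a common tangent space of $S_j$.
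Therefore $I_j$ does not depend on $y$.

Let each of $u,v$ be one of the fields $\xi_j$ or the lift of a vector
field on $N$. For $X\in TS_i$, the vectors $\nabla_Xu$ and $\nabla_Xv$
lie in $H_i$. Together with $\omega(H_i,K)=0$ and (\ref{HK}), this gives
$X(\omega(u,v))=0$. Hence $J|_K$ is the pull-back of a complex structure
$J_0$ on $\R^l\oplus TN$. It is parallel since $\nabla^N\omega=0$. Thus
$J$ is of Calabi-Eckmann type. \qed

\smallskip

\noindent{\bf Remark 1}. The minimizers in Theorem~\ref{main} have
constant $|\nabla\omega|$. By the H\"older inequality, when they exist
they are also the only minimizers of $\int_M|\nabla\omega|^s$ for every
$s\geq 2$. If such a structure descends to a finite free isometric
quotient of $M$, it minimizes the energy there as well, since every
competitor lifts to $M$.

\smallskip

\noindent{\bf Remark 2}. Adding a trivial summand can lower the least
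energy, so Proposition~\ref{sphere} is not a formal consequence of its
case $q=1$. For example, let $S^6$ be the unit sphere and identify
$TS^6\oplus\R^2$ with the trivial bundle $\R^7\oplus\R e$ by means of the
normal vector $x$. The connection becomes
$$
\nabla_Xv=X(v)+\langle X,v\rangle x-\langle x,v\rangle X .
$$
For a constant complex structure $J$ on $\R^7\oplus\R e$ and a unit
tangent vector $X$, this gives
$|\nabla_X\omega|^2=2(1-\langle Jx,X\rangle^2)$. Hence
$|\nabla\omega|^2=10+2\langle Jx,e\rangle^2$, and the mean value of this
function is $72/7$. The Cayley structure has $|\nabla\omega|^2=12$.
Therefore its product with the K\"ahler structure of a flat torus $T^2$
does not minimize the energy on $S^6\times T^2$.

\section{The Calabi-Eckmann structures as stable harmonic sections}

To prove Theorem~\ref{stable} we have to consider the three-dimensional
slices.

\begin{prop}\label{three}
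Let $p=3$. The second variation of $\E$ at a standard structure on
$TS\oplus\R^q$ is non-negative.
\end{prop}

\noindent{\bf Proof}. We use the notation of Section~\ref{standard}.
First we show that, for every vector field $u$ on $S$, the function
$f=\langle u,\xi\rangle$ satisfies
\begin{equation}\label{aux}
\int_S(|\nabla u|^2+|df|^2)\geq\int_S(|u|^2+f^2).
\end{equation}
We have $|\nabla u|^2\geq\frac13(\operatorname{div}u)^2+\frac12|du|^2$,
and the Bochner formula reads
$$
\int_S[(\operatorname{div}u)^2+|du|^2]=\int_S(|\nabla u|^2+2|u|^2).
$$
Hence $\int_S|\nabla u|^2\geq\int_S(|u|^2+\frac14|du|^2)$. Orient $S$ so
that $\ast d\xi=2\xi$. Then
$\int_S\langle\ast du,\xi\rangle=2\int_Sf$. If $f_0$ is the mean value of
$f$, the Cauchy-Schwarz inequality gives
$\frac14\int_S|du|^2\geq\int_Sf_0^2$. The first non-zero eigenvalue of
the Laplacian of $S$ is $3$, so
$\int_S|df|^2\geq\int_S(f-f_0)^2$. This proves (\ref{aux}).

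The subbundles $E_0=TS\oplus\R\nu$ and $W$ are parallel and
$J$-invariant. Let $P$ be the orthogonal projection onto $E_0$. For
$p=3$, identity (\ref{laplace}) says that $\nabla^{\ast}\nabla J=2JP$.
Let $J_{\tau}$ be a variation of $J$, with derivatives $A$ and $\ddot J$
at $\tau=0$. The relation $J_{\tau}^2=-Id$ shows that the part of
$\ddot J$ commuting with $J$ is $JA^2$. In terms of the Hilbert-Schmidt
norm, $\|\nabla J\|^2=2|\nabla\omega|^2$. Thus the second variation is
$$
\int_S\big(\|\nabla A\|^2+\langle\nabla^{\ast}\nabla J,\ddot J\rangle\big)
=\int_S\big(\|\nabla A\|^2-2\|AP\|^2\big).
$$
Let $A_0$ and $A_W$ be the diagonal blocks of $A$ with respect to
$E=E_0\oplus W$, and let $B=PA|_W$. The last integral equals
$$
\int_S(\|\nabla A_0\|^2-2\|A_0\|^2)
+2\int_S(\|\nabla B\|^2-\|B\|^2)+\int_S\|\nabla A_W\|^2 .
$$

The first term is the second variation for deformations of $J$ on $E_0$
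alone. The fundamental form of such a deformation is
$\ast u+u\wedge\nu+\omega_W$ for a unit vector field $u$, and its energy
is $2\int_S|\nabla u|^2$. By a theorem of Brito \cite{Br}, the Hopf
fields minimize $\int_S|\nabla u|^2$ among the unit vector fields on
$S^3$. So the first term is non-negative.

Since $BJ=-JB$, the second term is a sum of expressions
$$
2\int_S(|\nabla v|^2+|\nabla(Jv)|^2-2|v|^2),
$$
where $v$ is a section of $E_0$. Write $v=u+h\nu$ and $Jv=u'+f\nu$, with
$u,u'$ tangent to $S$. Then $\langle u,\xi\rangle=f$ and
$\langle u',\xi\rangle=-h$. Adding the inequalities (\ref{aux}) for $u$
and $u'$, we see that each of these expressions is non-negative. \qed

\smallskip

\noindent{\bf Proof of Theorem~\ref{stable}}. Let $J$ be of
Calabi-Eckmann type and apply (\ref{fubini}) to a variation of $J$. The
last term is non-negative and vanishes at $J$. The energy on each slice
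has zero first variation by (\ref{laplace}), and non-negative second
variation by Proposition~\ref{sphere} or Proposition~\ref{three}. This
proves the first assertion.

By the formula of Davidov and Mushkarov for the second fundamental form
of $J:M\to\mathcal Z$ \cite[Proposition 1]{DM}, a harmonic section is a
harmonic map if and only if
$$
\sum_iR\big((J\circ\nabla_{e_i}J)^{\wedge}\big)e_i=0 .
$$
Here $R$ is the curvature of $M$, $\{e_i\}$ is an orthonormal basis, and
$a^{\wedge}$ is the $2$-vector corresponding to a skew-symmetric
endomorphism $a$. Take a basis adapted to the factors of $M$. The vectors
tangent to $N$ give no contribution. If $e_i$ is tangent to $S_j$, then
$R(a^{\wedge})e_i$ is a fixed multiple of the $TS_j$-component of $ae_i$.
By (\ref{nabla}), the sum of $J(\nabla_{e_i}J)e_i$ over these $e_i$ is a
multiple of $J\xi_j$. This vector is orthogonal to $TS_j$, so the
condition is satisfied. \qed

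\section{Proof of Lemma~\ref{key}}\label{proofkey}

Fix a point $x$ and write $E$ and $T$ for $E_x$ and $T_xS$. Let
$p=2k+1\geq 5$. The only property of $D$ that we use is that
$D(X,\cdot,\cdot)$ is a real $2$-form of type $(2,0)+(0,2)$ for every
$X\in T$. Adding a Hermitian vector space to $E$ and extending $D$ by
zero, we may assume that $\dim E\geq 2p$. We extend $D$ complex
multilinearly and endow $E\otimes\C$ with its Hermitian metric.

\subsection{An adapted basis}

Let $\pi=\frac12(Id-iJ)$ be the orthogonal projection of $E\otimes\C$
onto $E^{1,0}$. As above, let $J_T$ be the skew-symmetric operator on $T$
obtained by projecting $J$. Put $\mathcal A=\{-k,\dots,k\}$ and choose a
unitary basis $\{\varepsilon_a\}_{a\in\mathcal A}$ of $T\otimes\C$
consisting of eigenvectors of $J_T$, with
$\varepsilon_{-a}=\bar\varepsilon_a$. The vectors $\pi\varepsilon_a$ are
mutually orthogonal, and their lengths $\gamma_a$ satisfy
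\begin{equation}\label{gamma}
\gamma_a^2+\gamma_{-a}^2=1,\qquad\gamma_0^2=\tfrac12 .
\end{equation}
Choose a unitary basis $\{v_c\}$ of $E^{1,0}$, indexed by a disjoint
union $\mathcal A\cup\mathcal B$, such that
$\pi\varepsilon_a=\gamma_av_a$ for $a\in\mathcal A$. Set
$$
y_{a,b,c}=D(\varepsilon_a,v_b,v_c)=-y_{a,c,b},\qquad a\in\mathcal A .
$$
For $a\in\mathcal B$ put $\gamma_a=0$ and $y_{a,b,c}=0$. Unless otherwise
indicated, indices run over $\mathcal A\cup\mathcal B$. The symbol $-a$
is used only for $a\in\mathcal A$.

We compute $|\nabla\omega|^2$ and the trace $Q$ in the unitary bases
$\{\varepsilon_a\}$ of $T\otimes\C$ and $\{v_c,\bar v_c\}$ of
$E\otimes\C$. Since
$D(\varepsilon_a,\varepsilon_b,v_c)=\gamma_by_{a,b,c}$, we get
\begin{equation}\label{Q}
|\nabla\omega|^2=\sum_{a,b,c}|y_{a,b,c}|^2,\qquad
Q=2\sum_c|d_c|^2-2\sum_{a,b,c}\gamma_a\gamma_b\,y_{a,b,c}\,\bar y_{b,a,c},
\end{equation}
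where
$$
d_c=\sum_{a\in\mathcal A}\gamma_a\,y_{-a,a,c}.
$$

For $a,b,c\in\mathcal A$ we have
$$
D(\varepsilon_a,\varepsilon_b,\varepsilon_c)
=\gamma_b\gamma_c\,y_{a,b,c}+\gamma_{-b}\gamma_{-c}\,\bar y_{-a,-b,-c}.
$$
By (\ref{gamma}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
|D(\varepsilon_a,\varepsilon_b,\varepsilon_c)|^2
\leq\gamma_c^2|y_{a,b,c}|^2+\gamma_{-c}^2|y_{-a,-b,-c}|^2 .
\end{equation}
The same holds with $\gamma_{\pm b}$ in place of $\gamma_{\pm c}$. For
$b\neq c$ define
$$
\mu_{a,b,c}=\mu_{a,c,b}=
\begin{cases}
\gamma_c^2&\mbox{if }b=-a,\\
\gamma_b^2&\mbox{if }c=-a,\\
\frac12(\gamma_b^2+\gamma_c^2)&\mbox{otherwise}.
\end{cases}
$$
In these three cases we use, respectively, inequality (\ref{CS}), its
counterpart with $\gamma_{\pm b}$, and the mean of the two. Each case is
preserved under $(a,b,c)\to(-a,-b,-c)$. Hence
$$
|\nabla\omega_T|^2
=\frac12\sum_{a,b,c\in\mathcal A}
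|D(\varepsilon_a,\varepsilon_b,\varepsilon_c)|^2
\leq\sum_{a,\,b\neq c}\mu_{a,b,c}|y_{a,b,c}|^2 .
$$
Combining this with (\ref{Q}) we obtain
\begin{equation}\label{reduction}
\frac p2|\nabla\omega|^2-Q-|\nabla\omega_T|^2\geq F-2\sum_c|d_c|^2,
\end{equation}
where
$$
F=\sum_{a,\,b\neq c}\Big[\Big(\frac p2-\mu_{a,b,c}\Big)|y_{a,b,c}|^2
+2\gamma_a\gamma_b\,y_{a,b,c}\,\bar y_{b,a,c}\Big].
$$

\subsection{The blocks of $F$}

The Hermitian form $F$ is a direct sum of blocks, one for each unordered
triple of indices, repetitions being allowed. The triples
$\{a,a,a\}$, and $\{a,a,c\}$ with $a\in\mathcal B$, carry no non-zero
variables. There remain five cases.

\smallskip

$(i)$ {\it The indices $a,b,c$ are distinct and no two of them are
opposite.} Put $z_a=y_{a,b,c}$, $z_b=y_{b,c,a}$, $z_c=y_{c,a,b}$ and
$\Gamma=\gamma_a^2+\gamma_b^2+\gamma_c^2$. With sums over
$m\in\{a,b,c\}$, the block is
$$
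(p-\Gamma)\sum|z_m|^2+3\sum\gamma_m^2|z_m|^2
-2\Big|\sum\gamma_mz_m\Big|^2 .
$$
We have
\begin{equation}\label{two}
\Big|\sum\gamma_mz_m\Big|^2\leq\Gamma\sum|z_m|^2,\qquad
\Big|\sum\gamma_mz_m\Big|^2\leq3\sum\gamma_m^2|z_m|^2 .
\end{equation}
So the block is at least $(p-2\Gamma)\sum|z_m|^2$. If $p\geq 7$, it is
positive definite, since $\Gamma\leq 3$.

If $p=5$, the set $\mathcal A\setminus\{0\}$ consists of only two pairs
of opposite indices. Hence one of $a,b,c$ is $0$ or lies in
$\mathcal B$, and $\Gamma\leq\frac52$. The value $\Gamma=\frac52$ occurs
only if the numbers $\gamma_m^2$ are $1,1,\frac12$. In that case the two
inequalities (\ref{two}) are both equalities only for $z=0$. Indeed, the
first requires $z_m$ to be proportional to $\gamma_m$, and the second
requires the three numbers $\gamma_mz_m$ to be equal. So the block is
positive definite for $p=5$ too.

\smallskip

$(ii)$ {\it The triple is $\{a,a,c\}$, where
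$a\in\mathcal A\setminus\{0\}$ and $c\neq\pm a$.} The block is
$(p+\gamma_a^2-\gamma_c^2)|y_{a,a,c}|^2$, which is positive definite.

\smallskip

$(iii)$ {\it The triple is $\{a,-a,c\}$, where $1\leq a\leq k$ and
$c\neq\pm a$.} Put $x_1=y_{-a,a,c}$, $x_2=y_{a,-a,c}$,
$x_3=y_{c,a,-a}$. The block is
\begin{multline*}
(p-2\gamma_c^2)(|x_1|^2+|x_2|^2)+(p-1)|x_3|^2\\
+4\gamma_a\gamma_{-a}\Re(x_1\bar x_2)
+4\gamma_c\Re[(\gamma_{-a}x_1-\gamma_ax_2)\bar x_3].
\end{multline*}
Introduce
$$
s_{a,c}=\gamma_ax_1+\gamma_{-a}x_2,\qquad
t=\gamma_{-a}x_1-\gamma_ax_2,\qquad
t'=\gamma_{-a}x_1+\gamma_ax_2 .
$$
Then $|x_1|^2+|x_2|^2=|s_{a,c}|^2+|t|^2$ and
$4\gamma_a\gamma_{-a}\Re(x_1\bar x_2)=|t'|^2-|t|^2$. Thus the block
equals
\begin{multline}\label{block}
(p-2\gamma_c^2)|s_{a,c}|^2+|t'|^2\\
+\big[(p-1-2\gamma_c^2)|t|^2+4\gamma_c\Re(t\bar x_3)+(p-1)|x_3|^2\big].
\end{multline}
The form in square brackets is positive definite in $(t,x_3)$, because
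$\gamma_c\leq 1$ and $(p-3)(p-1)>4$.

\smallskip

$(iv)$ {\it The triple is $\{0,0,c\}$, where $c\neq 0$.} The block is
$(p+1-2\gamma_c^2)|y_{0,0,c}|^2$.

\smallskip

$(v)$ {\it The triple is $\{c,c,-c\}$, where
$c\in\mathcal A\setminus\{0\}$.} The block is $p\,|y_{c,-c,c}|^2$.

\subsection{The trace terms}

For each index $c$ we have
$$
d_c=\sum_{\substack{1\leq a\leq k\\ c\neq\pm a}}s_{a,c}
+\frac{1}{\sqrt2}\,y_{0,0,c}+\gamma_{-c}\,y_{c,-c,c}.
$$
Here the second term is present only for $c\neq 0$, and the third only
for $c\in\mathcal A\setminus\{0\}$. With the same convention, set
$$
F_c=(p-2\gamma_c^2)\sum_{\substack{1\leq a\leq k\\ c\neq\pm a}}|s_{a,c}|^2
+(p+1-2\gamma_c^2)|y_{0,0,c}|^2+p\,|y_{c,-c,c}|^2 .
$$
The description of the blocks shows that $F\geq\sum_cF_c$. By the
Cauchy-Schwarz inequality, $2|d_c|^2\leq\kappa_cF_c$, where
$$
\kappa_0=\frac{2k}{p-1}=1,\qquad
\kappa_c=\frac{p-1}{p}+\frac{1}{p+1}<1\quad\mbox{for }c\in\mathcal B,
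$$
and
$$
\kappa_c=\frac{p-3}{p-2\gamma_c^2}+\frac{1}{p+1-2\gamma_c^2}
+\frac{2(1-\gamma_c^2)}{p}\quad\mbox{for }c\in\mathcal A\setminus\{0\}.
$$
The last expression is a convex function of $\gamma_c^2\in[0,1]$. Its
values at the end points are
$$
\frac{p-1}{p}+\frac{1}{p+1}<1\qquad\mbox{and}\qquad
\frac{p-3}{p-2}+\frac{1}{p-1}<1 .
$$
Hence $\kappa_c<1$ for every $c\neq 0$. It follows that
$F\geq2\sum_c|d_c|^2$. By (\ref{reduction}), this proves the inequality
of the lemma.

\subsection{The case of equality}

Suppose that equality holds and $D\neq 0$. Then the variables in the
blocks $(i)$ and $(ii)$ vanish, $t=t'=x_3=0$ in each block
(\ref{block}), and $F_c=0$ for $c\neq 0$. So the only variables which may
be non-zero are $y_{-a,a,0}=-y_{-a,0,a}$ with
$a\in\mathcal A\setminus\{0\}$. Moreover $2|d_0|^2=F_0$, so the numbers
$s_{1,0},\dots,s_{k,0}$ have a common value $s$. We have $s\neq 0$
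because $D\neq 0$.

In the block of the triple $\{a,-a,0\}$, the identity $t=0$ gives
$x_1=\gamma_as$ and $x_2=\gamma_{-a}s$. Then $t'=0$ gives
$\gamma_a\gamma_{-a}=0$. Interchanging $a$ and $-a$ where necessary, we
may assume that $\gamma_a=1$, i.e.\ $\varepsilon_a=v_a\in E^{1,0}$, for
$a=1,\dots,k$. Therefore the hyperplane
$H=\varepsilon_0^{\perp}\subset T$ is $J$-invariant, and so is its
orthogonal complement $K$ in $E$. In particular,
$v_0=\sqrt2\,\pi\varepsilon_0\in K\otimes\C$.

The only non-zero variables are now $y_{-a,a,0}=-y_{-a,0,a}=s$,
$a=1,\dots,k$. Hence $D(\varepsilon_0,\cdot,\cdot)=0$ and
$D(X,\cdot,\cdot)\in H\wedge K$ for every $X\in T$. This is
(\ref{eqcase}) with $\xi=\varepsilon_0$, and the proof is complete. \qed

\smallskip

\noindent{\bf Remark 3}. For $p=3$ the pointwise inequality
$Q+\frac{1}{p-2}Q_T\leq\frac p2|\nabla\omega|^2$, on which
Proposition~\ref{sphere} rests, is false. Let $JT\perp T$ and let
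$\Omega$ be the volume form of $T$. For $X,Y,Z\in T$ put
$$
D(X,Y,Z)=-D(X,JY,JZ)=\Omega(X,Y,Z),\qquad D(X,Y,JZ)=0 .
$$
Then $Q=Q_T=|\nabla\omega|^2=6$. This is why three-dimensional factors
are excluded from Theorems~\ref{CE} and \ref{main}.

\end{document}
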